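# The Optimal Speed of Asynchronous Equilibrium Seeking on Every Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constants, how fast an equilibrium of a monotone game can be computed on a given network. Let $L_{ij}$ bound the coupling between players $i$ and $j$, and let $d_{ij}$ be half their round-trip time, computing times included. For $\mu$-strongly monotone games, the best possible linear rate is of the order of the root $\theta^*$ of $\rho\big([L_{ij}(e^{\theta d_{ij}}-1)]\big)=\mu$, where $\rho$ is the spectral radius. When computing times are negligible, it lies between $\theta^*/2$ and $\theta^*$. For merely monotone games with decision sets of radii $D_i$, the best possible gap at time $T$ is of order $T^{-1}\sum_{i,j}L_{ij}d_{ij}D_iD_j$. For potential games with negligible computing times, the exponential is replaced by the hyperbolic cosine. The results hold on every strongly connected directed network, and the lower bounds cover randomized algorithms with arbitrary messages. The upper bound on the gap extends to shared affine constraints. As consequences, we quantify the gain from asynchrony and the cost of partial decision information.

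**Index Terms.** Monotone game, generalized Nash equilibrium, asynchronous computation, partial decision information, time complexity, lower bounds.

## I. Introduction

Networked games model competition for power, bandwidth or market share among agents whose costs are private. Such networks are rarely uniform. Some agents compute slowly, some links have long latencies, and a cost may depend on decisions taken many hops away.

Yi and Pavel [1] proposed asynchronous algorithms for seeking a generalized Nash equilibrium (GNE), so that the slowest agent need not set the pace. They treated *full decision information*, where a player reads every decision that affects its cost, and *partial decision information*, where it hears only from its network neighbours. They proved convergence and left three matters open: the efficiency of asynchronous relative to synchronous computation, an extra assumption in the partial case, and directed or switching graphs. Subsequently, [2] gave a more scalable algorithm under full information. The extra assumption was removed for synchronous iterations in [3], and [4] showed that it holds only when the players' gradients are decoupled. Convergence rates were obtained in [5] for synchronous iterations under partial information. Asynchronous play was analysed in [6] under a dominance condition, and delayed feedback in [7] for bilinear games and in [8] for potential games.

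These works bound the performance of particular algorithms. Less is known about the best possible performance. The closest result is that of Luo, Rodomanov and Stich [9]. They showed that two-player saddle problems take $\Theta(L_{12}D_1D_2/\varepsilon)$ synchronous rounds among gradient-span methods, and gave an upper bound for many players. For sums of operators in a common variable, [10] gave optimal decentralized methods, with lower bounds on specially chosen graphs. In minimization, [11] obtained rates that depend on local delays, and [12] found optimal time complexities of stochastic methods under heterogeneous speeds. To our knowledge, the optimal speed for a multiplayer game on a *given* network was unknown, even with unit latencies.

This paper determines that speed. Each coupling is charged for its own round-trip time, and the charges combine through a spectral radius or a sum (Theorems 3 and 4). The same assumptions cover full and partial information and directed networks. The result also answers the efficiency question of [1] in the worst case. Under uniform all-to-all coupling, the time needed for an ill-conditioned game is governed by the root mean square of the computing times, whereas synchronous methods pay their maximum. On a ring with equal couplings, asynchrony improves the linear rate by at most a constant factor.

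The algorithm builds on the forward-reflected and operator extrapolation steps of [13], [14], and on the use of optimism against delays [15], [16]. We split the error due to stale information into one term per pair of players, and cancel each term on its own time scale. The ratio weights appear in [9], sampling of operator differences in [17], and the averaging used for acceleration in [18]. The lower bounds use chain constructions [19], [20], the identity-minus-shift operator [21], and random frames with a dead zone [22]. The new element is a single chain shared by all players, which each pair shifts by its own delay.

Sections II and III give the notation and the model. Section IV presents the algorithm and Section V analyses it. Section VI proves the lower bounds and the main theorem. Section VII treats potential games, Section VIII gives case studies, and Section IX concludes.

## II. Notations and preliminaries

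Norms are Euclidean and $\odot$ is the entrywise product. Scalar functions act on matrices entrywise. By the Perron–Frobenius theorem, an irreducible nonnegative matrix has a positive eigenvector for its spectral radius $\rho$, called a Perron vector. On such matrices, $\rho$ is continuous and strictly increasing in the entries.

Given $q\ge1$, a sequence $(y^t)$ and a finite set $I\subset\mathbf Z$, write
$$\|y\|_I^2=\sum_{t\in I}q^t\|y^t\|^2 .$$
The *$q$-mean* of $y$ over $I$ is $\sum_Iq^ty^t/\sum_Iq^t$. It minimizes $\|y-c\|_I$ over constants $c$.

A map $F$ is *$\mu$-monotone* on a closed convex set $\Omega$ if $\langle F(x)-F(y),x-y\rangle\ge\mu\|x-y\|^2$ there. If $F$ is continuous and $\mu>0$, its variational inequality on $\Omega$ has a unique solution $x^*$ [23], and
$$\langle F(x),x-x^*\rangle\ge\mu\|x-x^*\|^2\qquad\forall x\in\Omega. \tag{1}$$

## III. Game formulation

Player $i\in\{1,\dots,N\}$, $N\ge2$, chooses $x_i\in\Omega_i$ to minimize a private cost $f_i(x_i,x_{-i})$. Let $\Omega=\prod_i\Omega_i$, $F_i=\nabla_{x_i}f_i$ and $F=(F_1,\dots,F_N)$. Shared constraints are added in Section V-C.

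**Assumption 1.** Each $\Omega_i\subset\mathbf R^{n_i}$ is nonempty, closed and convex. Each $f_i$ is convex and continuously differentiable in $x_i$. The map $F$ is $\mu$-monotone on $\Omega$, with $\mu\ge0$.

**Assumption 2.** For all $x,y\in\Omega$ with $x_i=y_i$,
$$\|F_i(x)-F_i(y)\|\le\sum_jL_{ij}\|x_j-y_j\|,$$
where $L$ is symmetric, nonnegative and irreducible, with zero diagonal.

Let $\mathcal G(L,\mu)$ be the class of these games, in all dimensions. Their Nash equilibria are the solutions of the variational inequality for $F$ on $\Omega$.

*Network.* The players communicate over a strongly connected directed graph, which need not be related to $L$. Each link has a positive integer bound on its latency. Let $\ell_{ij}$ be the least total latency of a path from $j$ to $i$, with $\ell_{ii}=0$.

*Oracle.* Only player $i$ can access $f_i$. A *call* specifies $x\in\Omega$ and a closed strongly convex function $g$ with nonempty domain in $\Omega_i$. It returns $f_i(x)$, $F_i(x)$ and the proximal best response $\arg\min\{f_i(\cdot,x_{-i})+g\}$. Player $i$ makes one call at a time, and each takes time at most $\tau_i\in\{0,1,2,\dots\}$. Put
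$$a_{ij}=\ell_{ij}+\tau_i,\qquad d_{ij}=\tfrac12(a_{ij}+a_{ji}),\qquad \bar a=\max\{a_{ij}:L_{ij}>0\}.$$

*Algorithms.* The players know $\Omega$, $L$, $\mu$, the time bounds and a starting point $x^\circ\in\Omega$. An algorithm is any measurable rule, defined for all possible oracle answers, for making calls and sending messages. Shared randomness is allowed, and bandwidth and other arithmetic are free. By each integer time $T$, player $i$ outputs $\hat x_i(T)\in\Omega_i$. The number of calls up to time $T$ must have a bound independent of the game and its dimension. This is automatic if all $\tau_i\ge1$.

For $\mu>0$, call a rate $\alpha$ *achievable* if some algorithm guarantees
$$\mathbb E\|\hat x(T)-x^*\|^2\le Ce^{-2\alpha T}\|x^\circ-x^*\|^2$$
with one constant $C$ for all games in $\mathcal G(L,\mu)$, all $x^\circ$ and $T$, and all timings within the bounds. Let $\alpha_{\rm opt}$ be the supremum of the achievable rates.

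For $\mu=0$, fix radii $D_i>0$ and define
$$\Omega_D=\{u\in\Omega:\|u_i-x_i^\circ\|\le D_i\ \forall i\},\qquad {\rm Gap}(x)=\sup_{u\in\Omega_D}\langle F(u),x-u\rangle .$$
Let $\varepsilon_{\rm opt}(T)$ be the infimum over algorithms of the worst-case value of $\mathbb E\,{\rm Gap}(\hat x(T))$.

We shall compare these quantities with $\theta^*>0$ and $\Gamma$, defined by
$$\rho\big(L\odot(e^{\theta^*d}-1)\big)=\mu,\qquad \Gamma=\sum_{i,j}L_{ij}d_{ij}D_iD_j. \tag{2}$$

**Remark 1.** Since $e^s-1\ge s$, we have $\theta^*\le\mu/\rho(L\odot d)$. Call the class *ill-conditioned* if $\mu\bar a\le\rho(L\odot d)$. Then $\theta^*\bar a\le1$, and $e^s-1\le2s$ on $[0,1]$ gives $\theta^*\ge\mu/(2\rho(L\odot d))$.

## IV. Asynchronous distributed equilibrium computation

### A. Lags and auxiliary variables

An *arc* is an ordered pair $e=(i,j)$ with $L_{ij}>0$, and we then call $j$ a *partner* of $i$. The algorithm has parameters $q\ge1$ and a positive vector $v\in\mathbf R^N$. Each arc has a block length $h_e$, a lag $s_e$ and a factor $\kappa_e$, chosen in one of two modes.

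| Mode | Applies when | $h_e$ | $s_e$ | $\kappa_e$ |
|---|---|---|---|---|
| exact | all $\tau_i=0$ | $1$ | $a_{ij}$ | $q^{-s_e/2}$ |
| sampled | always | least power of two $\ge10d_{ij}$ | $2h_e$ | $3$ |

The endpoints of $e$ carry the weights
$$w_{e,i}=\kappa_eL_{ij}v_j/v_i,\qquad w_{e,j}=\kappa_eL_{ij}v_i/v_j .$$

The *blocks* of $e$ are the sets $\{kh_e,\dots,(k+1)h_e-1\}$, $k\in\mathbf Z$. For each block $B$, draw independently $\sigma_B\in B$ with probabilities proportional to $q^t$. Arcs with equal block lengths share these samples.

Set $x^t=x^\circ$ for $t<0$. For $t$ in a block $B$ of $e$ and an endpoint $k$ of $e$, the *stale copy* $[x_k]_e^t$ is the $q$-mean of $x_k$ over $B-s_e$. In the exact mode nothing is random, and $[x_k]_e^t=x_k^{t-s_e}$.

Player $i$ orders its arcs $(i,j_1),(i,j_2),\dots$ by nondecreasing lag. Let $y_{i,l}^t$ be the profile that uses the step-$t$ decisions of $i,j_1,\dots,j_l$, and the stale copies $[x_j]_{(i,j)}^t$ of the remaining partners. The other components do not affect $F_i$ and are taken from $x^\circ$. For $e=(i,j_l)$, define the *revision*
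$$r_e^t=F_i(y_{i,l}^t)-F_i(y_{i,l-1}^t).$$
Telescoping and Assumption 2 give
$$F_i(x^t)=F_i(y_{i,0}^t)+\sum_{e=(i,\cdot)}r_e^t,\qquad \|r_{(i,j)}^t\|\le L_{ij}\big\|x_j^t-[x_j]_{(i,j)}^t\big\|. \tag{3}$$
A revision is applied $s_e$ steps later. For $t$ in a block $B$ of $e$, the *correction* is $\hat r_e^t=q^{-s_e}r_e^{\sigma_{B-s_e}}$ if $t\ge s_e$, and $\hat r_e^t=0$ otherwise.

### B. The algorithm

**Algorithm 1** (player $i$, step $t\ge0$).

*Reading phase.* Form the stale copies and corrections from the received iterates.

*Computing phase.* With $\tilde x_{-i}^t$ denoting the other players' components of $y_{i,0}^t$, set
$$x_i^t=\arg\min_{y\in\Omega_i}\Big\{f_i(y,\tilde x_{-i}^t)+\sum_{e=(i,\cdot)}\langle\hat r_e^t,y\rangle+\sum_{e\ni i}\frac{w_{e,i}}2\big\|y-[x_i]_e^t\big\|^2\Big\}. \tag{4}$$
The last sum runs over arcs of both orientations.

*Writing phase.* Send $x_i^t$ and its index to the partners, relayed along shortest paths.

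**Lemma 1.** Under the time bounds, $x_i^t$ can be computed by time $t$ in the exact mode, and by time $t+\bar a$ in the sampled mode.

**Proof.** We use induction on time. In the exact mode, the ordering of the arcs ensures that step $t$ uses only iterates of $j$ with index at most $t-\ell_{ij}$. These have arrived by time $t$.

In the sampled mode, move the time origin forward by $\bar a$, so that $x^0$ is ready at time $0$. Let $p$ be the least block length at player $i$. Dyadic blocks are nested, so the data of (4) are constant on blocks of length $p$. One call therefore gives $x_i$ on such a block. The corrections with a common block length telescope to a difference of two gradients, and cost two calls per block.

Every arc satisfies $h_{(i,j)}\ge5\ell_{ij}+5\tau_i$. For $n\ge1$, player $i$ makes the following calls during the last $5\tau_i\le p$ time units before $np$:

1. Two calls for the corrections of block length $p$ that come from $[(n-2)p,(n-1)p)$, if $n\ge2$.
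2. Two calls for those that come from $[kh,(k+1)h)$, if $(n-1)p=(2k+3)h/2$ for a block length $h>p$ and an integer $k\ge0$. At most one power of two $h$ qualifies.
3. One call for $x_i^{np}$.

The iterates needed in item 1 arrive by $(n-1)p+\ell_{ij}\le np-5\tau_i$. Those needed in item 2 come from partners with $\ell_{ij}\le h/5$, so they arrive before $(n-1)p$. The result of item 2 is first used at step $(k+2)h\ge np$. Finally, $[x_j]_{(i,j)}^t$ involves only indices below $t-h_{(i,j)}$, so it is available by $t-5\tau_i$. Hence every call has its inputs. $\square$

**Remark 2.** No common clock is needed. Each player makes its calls in the stated order as soon as their inputs arrive. If the time bounds fail or the graph switches, a player may have to wait. The iterates are unchanged as long as every call finishes and every message is eventually delivered.

## V. Algorithm analysis

### A. An energy inequality

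Define
$$M_i=\frac12\sum_{e\ni i}w_{e,i}\sum_{t=0}^{s_e-1}q^t,\qquad m=(q-1)\max_iM_i=\max_i\frac12\sum_{e\ni i}w_{e,i}(q^{s_e}-1).$$

**Lemma 2.** Suppose Assumptions 1 and 2 hold. Let $T$ be a positive multiple of all $h_e$, and let $I=\{0,\dots,T-1\}$. For all $u\in\Omega$,
$$\sum_{t\in I}q^t\langle F(x^t),x^t-u\rangle\le\sum_iM_i\|x_i^\circ-u_i\|^2+m\|x-u\|_I^2+\sum_eR_e(u). \tag{5}$$
In the exact mode, $R_e=0$. In the sampled mode, $\mathbb ER_e(u)\le0$ for each fixed $u$. If moreover $q=1$ and $v=D$, then $\mathbb E\sup_{u\in\Omega_D}R_e(u)\le\frac12h_eL_{ij}D_iD_j$ for $e=(i,j)$.

**Proof.** *Step 1: splitting over arcs.* By (3) and the optimality condition of (4), the left side of (5) is at most the sum over $e=(i,j)$ of
$$S_e-\sum_{k\in\{i,j\}}w_{e,k}\sum_{t\in I}q^t\langle\Delta_k^t,x_k^t-u_k\rangle,$$
where
$$\Delta_k^t=x_k^t-[x_k]_e^t,\qquad S_e=\sum_{t\in I}q^t\langle r_e^t-\hat r_e^t,x_i^t-u_i\rangle .$$
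Fix $e$, drop it from the notation, and let $J=\{t\in I:t\ge T-s\}$.

*Step 2: the proximal terms.* We have
$$-2\langle\Delta_k^t,x_k^t-u_k\rangle=\|[x_k]^t-u_k\|^2-\|x_k^t-u_k\|^2-\|\Delta_k^t\|^2 .$$
On each block, Jensen's inequality gives $\|[x_k]-u_k\|_B^2\le q^s\|x_k-u_k\|_{B-s}^2$. Summing,
$$-2\sum_{t\in I}q^t\langle\Delta_k^t,x_k^t-u_k\rangle\le\|x_k^\circ-u_k\|^2\sum_{t=0}^{s-1}q^t+(q^s-1)\|x_k-u_k\|_I^2-V_k,$$
where $V_k=\|\Delta_k\|_I^2+q^s\|x_k-u_k\|_J^2$. After weighting by $w_{e,k}/2$ and summing over arcs, the first two terms are covered by the first two terms of (5).

Put $\beta=L_{ij}v_j/v_i$. Then $w_{e,i}=\kappa\beta$ and $w_{e,j}=\kappa L_{ij}^2/\beta$, and (3) gives $\|r\|_I^2\le L_{ij}^2V_j$. It therefore suffices to prove
$$S_e\le\frac\kappa2\Big(\beta V_i+\frac{\|r\|_I^2}\beta\Big)+R_e(u). \tag{6}$$

*Step 3: the exact mode.* Pair $r^t$ with $\hat r^{t+s}=q^{-s}r^t$. By the Cauchy–Schwarz inequality,
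$$S_e=\sum_{t\in J}q^t\langle r^t,x_i^t-u_i\rangle-\sum_{t\in I\setminus J}q^t\langle r^t,\Delta_i^{t+s}\rangle\le q^{-s/2}\|r\|_IV_i^{1/2}.$$
This gives (6) with $R_e=0$.

*Step 4: the sampled mode.* For a block $B\subset I\setminus J$, let $\bar x_B$ be the $q$-mean of $x_i$ over $B$, and set
$$W_B=\sum_{t\in B}q^t,\qquad \xi_B=\sum_{t\in B}q^t(r^t-r^{\sigma_B}).$$
The revisions on $B$ and the corrections on $B+s$ contribute to $S_e$ exactly
$$\sum_{t\in B}q^t\langle r^t,x_i^t-\bar x_B\rangle-\sum_{t\in B}q^t\langle r^{\sigma_B},\Delta_i^{t+s}\rangle+\langle\xi_B,\bar x_B-u_i\rangle .$$
Since $[x_i]^t$ is constant on $B$, we have $\|x_i-\bar x_B\|_B\le\|\Delta_i\|_B$. Apply $\langle a,b\rangle\le\|a\|^2/(2\beta)+\beta\|b\|^2/2$ to the first two sums and to the unpaired revisions on $J$. As $q\ge1$,
$$S_e\le\beta V_i+\frac1{2\beta}\Big(\|r\|_I^2+\sum_BW_B\|r^{\sigma_B}\|^2\Big)+\sum_B\langle\xi_B,\bar x_B-u_i\rangle .$$
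Thus (6) holds with $\kappa=3$ and
$$R_e(u)=\frac1{2\beta}\Big(\sum_BW_B\|r^{\sigma_B}\|^2-2\|r\|_I^2\Big)+\sum_B\langle\xi_B,\bar x_B-u_i\rangle .$$

Step $t$ uses only samples from blocks that end before $t$. So $x^t$ and $r^t$ do not depend on $\sigma_B$ for $t\le\max B$. Averaging over $\sigma_B$ turns $\xi_B$ into $0$ and $W_B\|r^{\sigma_B}\|^2$ into $\|r\|_B^2$. Hence, for fixed $u$,
$$\mathbb ER_e(u)\le-\mathbb E\|r\|_I^2/(2\beta). \tag{7}$$

Now let $q=1$, $v=D$ and $Z=\sum_B\xi_B$. The $\xi_B$ are martingale differences and $\mathbb E\|\xi_B\|^2\le h\,\mathbb E\|r\|_B^2$. So $\mathbb E\|Z\|^2\le h\,\mathbb E\|r\|_I^2$. For $u\in\Omega_D$,
$$R_e(u)=R_e(x^\circ)+\langle Z,x_i^\circ-u_i\rangle\le R_e(x^\circ)+\frac{\|Z\|^2}{2\beta h}+\frac{\beta hD_i^2}2 .$$
By (7), the first two terms have nonpositive total mean. The last is $\frac12hL_{ij}D_iD_j$. $\square$

### B. Convergence rates

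**Theorem 1.** Suppose Assumptions 1 and 2 hold.

(i) Let $\mu>0$ and let $v$ be a Perron vector of $L\odot(e^{\theta^*d}-1)$. Take $q=e^{\theta^*}$ in the exact mode and $q=e^{\theta^*/120}$ in the sampled mode. Then $m<\mu$ and
$$\sum_{t\ge0}q^t\,\mathbb E\|x^t-x^*\|^2\le\frac{m\,\|x^\circ-x^*\|^2}{(\mu-m)(q-1)}. \tag{8}$$

(ii) Let $q=1$, $v=D$, and let $T$ be a positive multiple of all $h_e$. The average $\bar x$ of $x^0,\dots,x^{T-1}$ satisfies $\mathbb E\,{\rm Gap}(\bar x)\le C_0\Gamma/T$. Here $C_0=1$ in the exact mode and $C_0=130$ in the sampled mode.

**Proof.** (i) Consider the contribution of the two arcs between $i$ and $j$ to $(q-1)M_i$, divided by $L_{ij}v_j/v_i$. In the exact mode it is
$$\sinh(\theta^*a_{ij}/2)+\sinh(\theta^*a_{ji}/2)\le\sinh(\theta^*d_{ij})<e^{\theta^*d_{ij}}-1 .$$
In the sampled mode $s_e<40d_{ij}$, and it is
$$3(q^{s_e}-1)\le q^{3s_e}-1<e^{\theta^*d_{ij}}-1 .$$
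The eigenvalue equation for $v$ gives $m<\mu$. Apply (5) with $u=x^*$, use (1), take expectations and let $T\to\infty$.

(ii) Here $m=0$. By monotonicity, the left side of (5) is at least $T\langle F(u),\bar x-u\rangle$. Also,
$$\sum_iM_iD_i^2=\sum_{e=(i,j)}\kappa_es_eL_{ij}D_iD_j .$$
In the exact mode this equals $\Gamma$, because $L$ is symmetric. In the sampled mode, including $R_e$, the coefficient of $L_{ij}D_iD_j$ is $6.5h_e<130d_{ij}$. $\square$

**Remark 3.** By convexity, halving $\log q$ in (i) gives $m\le\mu/2$. By (8), the $q$-mean of $x^0,\dots,x^{T-1}$ then has mean squared error at most $\|x^\circ-x^*\|^2/(q^T-1)$. The rate thus hides no network-dependent prefactor.

### C. Shared constraints

Suppose the decisions must also satisfy
$$H_k(x):=\sum_i(A_{ki}x_i-b_{ki})=0,\qquad k=N+1,\dots,N',$$
where $A_{ki}$ and $b_{ki}$ belong to player $i$ and no $H_k$ is constant. Let $X\subset\Omega$ be the feasible set, and assume $\Omega_D=\Omega$. Let $x^*$ be a variational GNE with multipliers $\lambda_k^*$.

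Add a player $k$ with unconstrained decision $\lambda_k$, starting point $0$ and cost $-\langle\lambda_k,H_k(x)\rangle$. Add $\sum_k\langle\lambda_k,A_{ki}x_i\rangle$ to $f_i$. The extended game is monotone, with $L_{ki}=L_{ik}=\|A_{ki}\|$.

Any chosen host can simulate player $k$. We regard it as a node joined to the host by unit-latency links, with $\tau_k=0$. Its update is explicit, and from the others it needs only the vectors $A_{ki}x_i^t-b_{ki}$. Their initial values are sent beforehand.

**Corollary 1.** Choose $D_k>0$ with $D_k\ge2\|\lambda_k^*\|$, and compute $\Gamma$ for the extended game. The decision part $\bar x$ of the average in Theorem 1(ii) satisfies
$$\mathbb E\Big|\sup_{u\in X}\langle F(u),\bar x-u\rangle\Big|\le\frac{C_0\Gamma}T,\qquad \mathbb E\sum_kD_k\|H_k(\bar x)\|\le\frac{2C_0\Gamma}T .$$

**Proof.** Call the supremum $G$ and the sum $V$. Testing the extended gap at $u\in X$ and $\|\lambda_k\|\le D_k$ gives $\mathbb E(G+V)\le C_0\Gamma/T$. The KKT conditions give
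$$G\ge\langle F(x^*),\bar x-x^*\rangle\ge-\sum_k\langle\lambda_k^*,H_k(\bar x)\rangle\ge-V/2 .$$
Hence both $|G|$ and $V/2$ are at most $G+V$. $\square$

## VI. Lower bounds and the optimal speed

### A. Hidden directions

Let every message and every call take its full allowed time. Fix integers $T,K$ and a number $\delta>0$. Let $x^\circ=0$, and let each $\Omega_j\subset\mathbf R^n$ be a ball about $0$ whose radius does not depend on $n$.

Independently for each $j$, draw a uniformly random orthonormal frame $\phi_{j,1},\dots,\phi_{j,K}$, and write $\eta_{j,k}=\langle\phi_{j,k},x_j\rangle$. Say that $\phi_{j,k}$ is *hidden from* $(i,t)$ if
$$k>t+\bar a-\ell_{ij}.$$

We consider costs $f_i(x)=\frac{\nu_i}2\|x_i\|^2+G_i(\eta)$, with $\nu_i\ge0$ and $G_i$ convex and continuously differentiable in $\eta_i$. We require the following for all $i$ and $t\ge0$.

**(H)** Suppose $|\eta_{j,k}|<\delta$ for all directions of players $j\ne i$ hidden from $(i,t)$, and for all directions of player $i$ hidden from $(i,t+\tau_i)$. Then setting the latter coordinates to zero does not change $G_i(\eta)$.

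**Lemma 3.** Under (H), for every algorithm, with probability tending to one as $n\to\infty$,
$$|\langle\phi_{i,k},\hat x_i(T)\rangle|<\delta\qquad\text{for all $i$ and all }T+\bar a<k\le K. \tag{9}$$

**Proof.** Let $Q$ bound the number of calls. Consider a modified run. A call of $i$ at time $t$ is answered using the cost in which $\eta_{i,k}$ is replaced by $0$ whenever $\phi_{i,k}$ is hidden from $(i,t+\tau_i)$.

Fix $(j,k)$, and let $\mathcal H$ be the set of pairs $(i,t)$ from which $\phi_{j,k}$ is hidden. If $(i,t)\in\mathcal H$ and $t'+\ell_{ii'}\le t$, then $(i',t')\in\mathcal H$, because $\ell_{ij}\le\ell_{ii'}+\ell_{i'j}$. So nothing outside $\mathcal H$ influences $\mathcal H$.

List chronologically the $j$-components of the query points submitted in $\mathcal H$, the minimizers returned to $j$ in $\mathcal H$, and $\hat x_j(T)$ if $(j,T)\in\mathcal H$. The list has at most $2Q+1$ vectors, all in $\Omega_j$.

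Condition on the algorithm's randomness, the other players' frames, and $\phi_{j,1},\dots,\phi_{j,k-1}$. Then $\Phi=(\phi_{j,k},\dots,\phi_{j,K})$ is a uniform frame in the orthogonal complement $E$ of these $k-1$ vectors. Given its query, an answer returned to $j$ in $\mathcal H$ does not involve $\Phi$. An answer returned to $i\neq j$ in $\mathcal H$ involves $\Phi$ only through $\Phi^Tx_j$, where $x_j$ is on the list. Hence each listed vector is determined by the products of $\Phi^T$ with earlier listed vectors.

Apply Gram–Schmidt to the projections of the listed vectors onto $E$, obtaining $o_1,o_2,\dots$. Given $\Phi^To_1,\dots,\Phi^To_{l-1}$, the vector $o_l$ is determined, and the law of $\Phi$ is invariant under orthogonal maps of $E$ that fix $o_1,\dots,o_{l-1}$. This follows by induction, since $\Phi^To_l$ is unchanged by the maps that also fix $o_l$. Therefore
$$\mathbb E\|\Phi^To_l\|^2\le K/(n-K-2Q).$$
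Each listed $y$ satisfies $\|\Phi^Ty\|^2\le\|y\|^2\sum_l\|\Phi^To_l\|^2$. Use Markov's inequality and a union bound over $(j,k)$. With probability tending to one, every vector on every list satisfies $|\langle\phi_{j,k},y\rangle|<\delta$.

On this event, (H) shows that for each call, the true and modified functions $f_i(\cdot,x_{-i})$ agree near the query point and near the returned minimizer. So the values and gradients agree. By convexity, the minimizers agree too. The true run therefore equals the modified run, and (9) follows. $\square$

### B. The hard games

For a positive vector $v$, write $c_i=\sum_jL_{ij}v_j/v_i$.

**Lemma 4.** Let $\mu>0$, and let $E_{ij}(\cdot)$ be positive continuous functions with $E_{ij}(0)=1$. Suppose $\theta>0$ and $v>0$ satisfy
$$\sum_jL_{ij}\Big(\sqrt{E_{ij}(\theta)E_{ji}(\theta)}-1\Big)v_j=\mu v_i\qquad\forall i .$$
Then there are $\vartheta\in(0,\theta]$ and a positive vector $\pi$ with $(\mu+c_i)\pi_i=\sum_jL_{ij}E_{ij}(\vartheta)\pi_j$ for all $i$.

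**Proof.** Let $\varrho(\vartheta)$ be the spectral radius of $[L_{ij}E_{ij}(\vartheta)/(\mu+c_i)]$. At $\vartheta=0$ this matrix strictly decreases every entry of $v$, so $\varrho(0)<1$.

Let $p$ be its Perron vector at $\vartheta=\theta$. Pairing $(i,j)$ with $(j,i)$ and using the arithmetic–geometric mean inequality,
$$\varrho(\theta)\sum_i(\mu+c_i)v_i^2=\sum_{i,j}L_{ij}E_{ij}v_i^2\frac{p_j}{p_i}\ge\sum_{i,j}L_{ij}\sqrt{E_{ij}E_{ji}}\,v_iv_j=\sum_i(\mu+c_i)v_i^2 .$$
So $\varrho(\theta)\ge1$. By continuity $\varrho(\vartheta)=1$ for some $\vartheta\in(0,\theta]$. Take $\pi$ to be a Perron vector there. $\square$

**Theorem 2.** Fix an algorithm and an integer $T\ge0$.

(i) If $\mu>0$, some game in $\mathcal G(L,\mu)$ with $x^*\ne x^\circ$ has
$$\mathbb E\|\hat x(T)-x^*\|^2\ge\tfrac12e^{-2\theta^*(T+\bar a)}\|x^\circ-x^*\|^2 .$$

(ii) Some game in $\mathcal G(L,0)$ with $\Omega_D=\Omega$ has
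$$\mathbb E\,{\rm Gap}(\hat x(T))\ge\frac\Gamma{9(T+2\bar a)} .$$

**Proof.** *Step 1: construction.* Let $\psi(s)=\frac12\max\{|s|-\delta,0\}^2$. Then $\psi'$ is 1-Lipschitz, vanishes on $[-\delta,\delta]$, and satisfies $|\psi'(s)-s|\le\delta$. Take $v>0$ and an array $(\zeta_{i,k})_{k\in\mathbf Z}$, both specified below, with
$$(\mu+c_i)\zeta_{i,k}=\sum_jL_{ij}\zeta_{j,k-a_{ij}}. \tag{10}$$
Put $\tilde\eta_{j,k}=\psi'(\eta_{j,k})$ for $1\le k\le K$, and $\tilde\eta_{j,k}=\zeta_{j,k}$ for $k\le0$. Define
$$f_i(x)=\frac{\mu+c_i}2\|x_i\|^2-\sum_{k=1}^K\eta_{i,k}\sum_jL_{ij}\tilde\eta_{j,k-a_{ij}}.$$

Assumption 2 holds because the frames are orthonormal and $\psi'$ is 1-Lipschitz. With $b_i=\|x_i-y_i\|$,
$$\langle F(x)-F(y),x-y\rangle\ge\sum_i(\mu+c_i)b_i^2-\sum_{i,j}L_{ij}b_ib_j\ge\mu\|x-y\|^2,$$
since $2b_ib_j\le b_i^2v_j/v_i+b_j^2v_i/v_j$. So Assumption 1 holds.

If $k>t+\tau_i+\bar a$ and $L_{ij}>0$, then $k-a_{ij}>t+\bar a-\ell_{ij}\ge0$. Under the hypothesis of (H), the coefficient of $\eta_{i,k}$ therefore vanishes. So (H) holds.

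Let $F^0$ be the affine map obtained from $F$ by replacing $\psi'$ with the identity. By (10), it vanishes at the point $x^\sharp$ with $x_i^\sharp=\sum_{k=1}^K\zeta_{i,k}\phi_{i,k}$. For fixed $K$ we have $\|F-F^0\|=O(\delta)$, uniformly in $x$, $n$ and the frames.

*Step 2: proof of (i).* Take $v$ as in Theorem 1(i). Lemma 4 with $E_{ij}(\vartheta)=e^{\vartheta a_{ij}}$ gives a solution $\zeta_{i,k}=\pi_ie^{-\vartheta k}$ of (10), with $0<\vartheta\le\theta^*$. Scale it so that $\sum_i\sum_{k\ge1}\zeta_{i,k}^2=\frac14$, and let the $\Omega_i$ be unit balls. By (1), $\|x^\sharp-x^*\|\le\|F(x^\sharp)\|/\mu$. Moreover,
$$\sum_i\sum_{k>T+\bar a}\zeta_{i,k}^2=\tfrac14e^{-2\vartheta(T+\bar a)}.$$
Choose $K$ large and then $\delta$ small. Then (9) implies
$$\|\hat x(T)-x^*\|^2\ge\tfrac34e^{-2\vartheta(T+\bar a)}\|x^*\|^2 .$$
For large $n$, Lemma 3 and averaging give fixed frames for which (9) has probability at least $2/3$. This proves (i).

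*Step 3: proof of (ii).* Take $\mu=0$, $v=D$, $K=T+2\bar a$ and $\zeta_{i,k}=D_i/\sqrt K$. Let $\Omega_i$ have radius $D_i$. Then (10) holds and $x^\sharp\in\Omega$.

Put $y=\hat x(T)-x^\sharp$. Let $y_{i,k}=\langle\phi_{i,k},y_i\rangle$ for $1\le k\le K$, and $y_{i,k}=0$ otherwise. Testing the gap at $x^\sharp+y/2\in\Omega$ gives
$$\begin{aligned}{\rm Gap}(\hat x(T))&\ge\frac14\Big(\sum_ic_i\|y_i\|^2-\sum_{i,j}L_{ij}\sum_ky_{i,k}\,y_{j,k-a_{ij}}\Big)-O(\delta)\\&\ge\frac18\sum_{i,j}L_{ij}D_iD_j\sum_{k\in\mathbf Z}\Big(\frac{y_{i,k}}{D_i}-\frac{y_{j,k-a_{ij}}}{D_j}\Big)^2-O(\delta).\end{aligned}$$
For an arc $(i,j)$ and $K<k\le K+a_{ij}$, we have $y_{i,k}=0$. Under (9), we also have $y_{j,k-a_{ij}}=-D_j/\sqrt K+O(\delta)$. These terms alone give
$${\rm Gap}(\hat x(T))\ge\frac1{8K}\sum_{i,j}L_{ij}a_{ij}D_iD_j-O(\delta)=\frac\Gamma{8K}-O(\delta).$$
The gap is nonnegative on $\Omega$. Take $\delta$ small and $n$ large, and fix the frames by averaging. $\square$

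### C. The main theorem

**Theorem 3.** For every network, all computing times and every matrix $L$ as in Assumption 2,
$$\frac{\theta^*}{240}\le\alpha_{\rm opt}\le\theta^*\quad(\mu>0),\qquad\quad \frac\Gamma{9(T+2\bar a)}\le\varepsilon_{\rm opt}(T)\le\frac{130\,\Gamma}{T-21\bar a}\quad(T>21\bar a).$$
If all $\tau_i=0$, then
$$\frac{\theta^*}2\le\alpha_{\rm opt}\le\theta^*\quad(\mu>0),\qquad\quad \frac\Gamma{9(T+2\bar a)}\le\varepsilon_{\rm opt}(T)\le\frac\Gamma T\quad(T\ge1).$$

**Proof.** Combine Lemma 1 with Theorems 1 and 2. For the gap in the sampled mode, $T-\bar a$ steps are available by time $T$. Rounding down to a multiple of $\max_eh_e$ loses fewer than $20\bar a$ of them. $\square$

## VII. Potential games

Suppose now that $F=\nabla P$ and $\mu>0$. Define $\alpha_{\rm pot}$ like $\alpha_{\rm opt}$ for this subclass, with $P(\cdot)-P(x^*)$ in place of $\|\cdot-x^*\|^2$ on both sides. Let $\theta_P>0$ solve
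$$\rho\big(L\odot(\cosh(\theta_Pd)-1)\big)=\mu,$$
and let $v$ be a corresponding Perron vector. As $\mu\to0$, we have $\theta_P\sim\sqrt{2\mu/\rho(L\odot d\odot d)}$.

**Theorem 4.** On every network, $\alpha_{\rm pot}\le\theta_P$. If all $\tau_i=0$, then also $\alpha_{\rm pot}\ge\theta_P/6$.

**Proof.** *Step 1: an accelerated algorithm.* Let $\theta=\theta_P/3$, $q=e^\theta$ and $\omega=1-1/q$, and use the exact mode. The players keep $z^t\in\Omega$ and $x^t=\omega z^t+(1-\omega)x^{t-1}$, both equal to $x^\circ$ for $t<0$.

For $e=(i,j)$ with lag $s$, replace the stale copy of $x_j$ in the profiles $y_{i,l}^t$ by the prediction
$$\tilde x_j^t=q^{-s}x_j^{t-s}+\omega\sum_{k=0}^{s-1}q^{-k}z_j^{t-k-s}\in\Omega_j .$$
It is available to $i$ at time $t$. With $\Delta_j^t=z_j^t-z_j^{t-s}$, we have $x_j^t-\tilde x_j^t=\omega\sum_{k=0}^{s-1}q^{-k}\Delta_j^{t-k}$. Hence
$$\|r_e\|_I\le L_{ij}\,\omega\sum_{k=0}^{s-1}q^{-k/2}\|\Delta_j\|_I\le L_e'\|\Delta_j\|_I,\qquad L_e'=2(1-q^{-s/2})L_{ij}. \tag{11}$$

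Define the weights with $L_e'$ in place of $L_{ij}$. Let $z_i^t$ minimize over $z\in\Omega_i$
$$\frac1\omega f_i\big(\omega z+(1-\omega)x_i^{t-1},\tilde x_{-i}^t\big)+\frac{\mu(1-\omega)}2\|z-x_i^{t-1}\|^2+\sum_{e=(i,\cdot)}\langle\hat r_e^t,z\rangle+\sum_{e\ni i}\frac{w_{e,i}}2\|z-z_i^{t-s_e}\|^2 .$$
After an affine change of variable, this is one call.

*Step 2: its rate.* Put $g^t=F(x^t)+\mu(z^t-x^t)$. Steps 1–3 of Lemma 2 apply to $z$, with (11) as the bound on the revisions. They give
$$\sum_{t\in I}q^t\langle g^t,z^t-x^*\rangle\le\frac m{q-1}\|x^\circ-x^*\|^2+m\|z-x^*\|_I^2. \tag{12}$$
Since $1-e^{-s}\le\sinh s$ for $s\ge0$, the pair contribution in the proof of Theorem 1(i) is now at most
$$2\sinh^2\frac{\theta a_{ij}}2+2\sinh^2\frac{\theta a_{ji}}2\le\cosh(2\theta d_{ij})-1\le\tfrac49\big(\cosh(\theta_Pd_{ij})-1\big).$$
So $m\le\mu/2$.

Write $g^t=\nabla P_0(x^t)+\mu z^t$, where $P_0=P-\frac\mu2\|\cdot\|^2$ is convex. For the first term, use
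$$\omega(z^t-x^*)=\omega(x^t-x^*)+(1-\omega)(x^t-x^{t-1}).$$
For the second, use $\omega\|z^t\|^2\ge\|x^t\|^2-(1-\omega)\|x^{t-1}\|^2$. With $p_t=P(x^t)-P(x^*)$, we obtain
$$\omega\langle g^t,z^t-x^*\rangle\ge p_t-q^{-1}p_{t-1}+\tfrac{\omega\mu}2\|z^t-x^*\|^2 .$$
Substituting into (12) and telescoping,
$$q^Tp_{T-1}\le p_{-1}+\tfrac\mu2\|x^\circ-x^*\|^2\le2p_{-1}.$$
Thus the rate $\theta/2=\theta_P/6$ is achievable.

*Step 3: the lower bound.* Scale $v$ so that $\min_iv_i\ge2$. Apply Lemma 4 with $E_{ij}(\vartheta)=\frac12(e^{\vartheta a_{ij}}+e^{-\vartheta a_{ji}})$, for which $\sqrt{E_{ij}E_{ji}}=\cosh(\vartheta d_{ij})$. This gives $\pi$ and $\vartheta\le\theta_P$. Define $\zeta$, $\Omega_i$ and $x^\sharp$ from them as in the proof of Theorem 2(i).

Extend $\eta_{j,k}$ by $\zeta_{j,k}$ for $k\le0$ and by $0$ for $k>K$. Set
$$G(\eta)=\frac12\sum_{i,j}L_{ij}v_iv_j\sum_{k=1}^{K+a_{ij}}\psi\Big(\frac{\eta_{i,k}}{v_i}-\frac{\eta_{j,k-a_{ij}}}{v_j}\Big),\qquad f_i=\frac\mu2\|x_i\|^2+G .$$
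This game has the $\mu$-strongly convex potential $P=\frac\mu2\|x\|^2+G$, and
$$\frac{\partial G}{\partial\eta_{i,k}}=\frac12\sum_jL_{ij}v_j\Big[\psi'\Big(\frac{\eta_{i,k}}{v_i}-\frac{\eta_{j,k-a_{ij}}}{v_j}\Big)+\psi'\Big(\frac{\eta_{i,k}}{v_i}-\frac{\eta_{j,k+a_{ji}}}{v_j}\Big)\Big].$$
This formula gives Assumption 2. It also shows that $\nabla P$ has a Lipschitz constant independent of $K$, $\delta$ and $n$.

Under the hypothesis of (H), every term of $G$ containing $\eta_{i,k}$ with $k>t+\tau_i+\bar a$ has its argument in $(-\delta,\delta)$, both before and after these coordinates are set to zero. So (H) holds.

By the choice of $\zeta$, the only contributions to $F(x^\sharp)$ come from the dead zone and from the truncation at $K$. Hence $\|F(x^\sharp)\|$ is arbitrarily small for $K$ large and then $\delta$ small. The proof of Theorem 2(i) now applies, with $\theta_P$ in place of $\theta^*$. Finally, $x^*$ is interior, so $P-P(x^*)$ and $\|\cdot-x^*\|^2$ agree up to factors independent of $T$. $\square$

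## VIII. Case studies

All links in this section have unit latency, and the classes are ill-conditioned. By Theorem 3 and Remark 1, the optimal time constant $1/\alpha_{\rm opt}$ is then of order $\rho(L\odot d)/\mu$.

A *synchronous* algorithm works in rounds of length $1+\tau_{\max}$ and exchanges messages once per round. It can be run on the network with link latency $1+\tau_{\max}$ and zero computing times, so Theorem 2 for that network applies to it.

### A. Uniform coupling

Take the complete graph, $L_{ij}=1/N$ for $i\ne j$, and $\tau_i\ge1$. Let $\tau_{\rm rms}=(\frac1N\sum_i\tau_i^2)^{1/2}$. Since $\tau_i/2\le d_{ij}\le\tau_i+\tau_j$,
$$\tfrac14\tau_{\rm rms}\le\frac{\|(L\odot d)\mathbf 1\|}{\|\mathbf 1\|}\le\rho(L\odot d)\le\frac{\|\tau\mathbf 1^T+\mathbf 1\tau^T\|}N\le2\tau_{\rm rms}.$$
The optimal time constant is $\Theta(\tau_{\rm rms}/\mu)$, while every synchronous algorithm needs order $\tau_{\max}/\mu$. With one very slow player, the gain is of order $\sqrt N$. For the gap with equal radii, the arithmetic mean replaces $\tau_{\rm rms}$, and the gain can reach order $N$.

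### B. A ring

Let $L$ be the adjacency matrix of the communication ring. Then $\rho(L\odot d)\ge(1+\tau_{\max})/2$, by looking at its largest entry. The exact mode with unit lags uses three calls per step, so it can be run synchronously with time constant $O((1+\tau_{\max})/\mu)$. No asynchronous algorithm improves on this by more than a constant factor.

### C. The cost of partial decision information

Place the players on a path, with $\tau_i=0$ and $L_{ij}=|i-j|^{-p}$ for $i\ne j$, where $p>1$. Every cost may depend on every decision. Full decision information corresponds to $d_{ij}=1$ and gives the time constant $\Theta(1/\mu)$, with constants depending on $p$.

On the path, $\rho(L\odot d)$ lies between the average and the largest row sum. Both are of order $\sum_{k<N}k^{1-p}$. Partial information therefore costs a factor of order $N^{2-p}$ for $p<2$, and of order $\log N$ for $p=2$. For $p>2$ it costs only a constant factor, although the diameter is $N-1$.

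## IX. Conclusions

We found the optimal speed of equilibrium seeking in monotone games, up to universal constants, for every network and every symmetric pattern of coupling bounds. It depends on the network only through the round-trip times of coupled players. One algorithm attains it by correcting each stale gradient term on the time scale of the pair concerned.

The results are worst-case and dimension-free, and the algorithm is tuned with known coupling and time bounds. Several questions remain open: the exact constant in Theorem 3, an optimal method that needs no time bounds, and a matching upper bound for potential games with slow players. We have also not shown that the contribution of the shared constraints in Corollary 1 is optimal.
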